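# Stable temporal localized structures at arbitrarily negative detuning in photonic crystal fiber resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lugiato–Lefever equation with third- and fourth-order dispersion has no lower detuning threshold for temporal localized structures. We work in the regime where the two modulational frequencies coincide, for which weakly nonlinear theory has placed the threshold at $\Delta=521/342$, with a shift due to third-order dispersion. We correct the cubic coefficient of that theory and identify a second subcritical region, which extends to $\Delta=-\infty$. For every sufficiently negative detuning, and an open set of pump and dispersion parameters, we construct an exact localized solution and prove its nonlinear exponential stability. The solution is a moving wave packet that oscillates periodically in its own frame. Its height, its width and the nonlinear correction to its velocity are obtained in closed form to leading order.

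## 1. Introduction

A Kerr cavity driven by a continuous wave can hold pulses on a uniform background. These temporal localized structures (TLS) are described by the Lugiato–Lefever (LL) equation [1,2] and have been observed in fibers and microresonators [3,4]. They are usually associated with a subcritical modulational instability. With anomalous second-order dispersion alone, this requires a detuning $\Delta>41/30$.

Photonic crystal fibers give access to higher orders of dispersion [5]. These can stabilize dark TLS [6] and suppress oscillations of bright ones [7]. Later studies have treated the onset of bistability [8] and purely quartic dispersion [9,10]. Multicolor and parametric solitons have also been reported [11,12].

The influence of dispersion on the detuning threshold was examined by Leo et al. [13] at third order, and by Bahloul, Cherbi, Hariz and Tlidi [14] at third and fourth order. The latter work is our starting point. For coinciding modulational frequencies, it takes the sign change of a cubic coefficient as the threshold for bright TLS. This gives $\Delta=521/342$ without third-order dispersion, and a threshold curve otherwise. The velocity correction in [14] is computed for periodic patterns, and the TLS themselves are found numerically.

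On the rigorous side, Godey [15] obtained small stationary localized solutions by local bifurcation. Stable pulses and combs were constructed by Bengel [16] and by Bengel and de Rijk [17]. These stability theorems concern second-order dispersion near the nonlinear Schrödinger (NLS) limit, where $\Delta$ is large and positive. We know of no earlier construction of a TLS at negative detuning in the uniformly pumped model considered here.

Our aim is to show that stable TLS exist at **every sufficiently negative detuning**, in the same model and at the same instability as in [14]. The mechanism is a near resonance of the second harmonic of the modulation. It overcomes pump depletion and also makes the envelope self-focusing.

The leading envelope equation is a cubic–quintic perturbation of the NLS equation. Its pulses are known from the work of Malomed and of Fauve and Thual [18], and their stability was analyzed by Kapitula and Sandstede [19]. That equation does not settle our problem. The marginal stability curve has a quartic minimum, as in [20], so there is no envelope diffusion, and the velocity remains undetermined until the next order. We therefore reduce the LL equation exactly, using the Fourier splitting familiar from modulation theory [21].

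Section 2 presents the model and its linear stability. Section 3 gives the cubic coefficient and an exact amplitude equation. Section 4 states and proves the main theorem, and Section 5 concludes.

## 2. Model equation

We consider the generalized LL equation [5,14] for $\tau\in\mathbb R$:

$$
\partial_tE=S-(1+i\Delta)E+i|E|^2E-iB_2\partial_\tau^2E+B_3\partial_\tau^3E+iB_4\partial_\tau^4E. \tag{1}
$$

Here $S$ is the constant pump amplitude and $B_2<0<B_4$. By reflecting $\tau$ we may assume $B_3\ge0$. Define

$$
\Omega^2=-\frac{B_2}{2B_4},\qquad \varepsilon=\frac{4B_4}{B_2^2},\qquad b=\Big(\frac{2B_3^2}{|B_2|B_4}\Big)^{1/2}.
$$

We rescale $\tau$ so that $\Omega=1$. Then $(B_2,B_3,B_4)=(-2,b,1)/\varepsilon$.

A homogeneous state $E_s$ of intensity $I=|E_s|^2$ satisfies $S^2=I[1+(\Delta-I)^2]$. It is unique for $\Delta<\sqrt3$, so $I$ can serve as the pump parameter. Write $E=E_s[1+(1+i)(p+iq)]$ with $U=(p,q)$ real. Equation (1) becomes

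$$
(\partial_t-B_3\partial_\tau^3)U=MU+N(U). \tag{2}
$$

On the mode $e^{iK\tau}$,

$$
M=\begin{pmatrix}I-1&-\sigma\\ \sigma&-I-1\end{pmatrix},\qquad
\sigma=2I-\Delta-\frac1\varepsilon+\frac{(K^2-1)^2}{\varepsilon}.
$$

The nonlinearity is $N=N_2+N_3$, where

$$
N_2=I\,(p^2-2pq+3q^2,\;3p^2-2pq+q^2),\qquad N_3=2I(p^2+q^2)\,(-q,\;p).
$$

The eigenvalues of $M$ are $-1\pm R$, with $R=\sqrt{I^2-\sigma^2}$. The background is therefore stable for $I<1$. On the surface $\Delta=2-1/\varepsilon$ studied in [14], it loses stability at $I=1$ through the single pair $K=\pm1$.

## 3. Weakly nonlinear analysis

### 3.1. The cubic coefficient

Take $I=1$, $\Delta=2-1/\varepsilon$, and the neutral wave $p=Ae^{i(\tau-B_3t)}+\text{c.c.}$, $q=0$. Then $N_2=(1,3)p^2$, and the first component of $N_3$ vanishes.

Consider a unit Fourier component of $p^2$ on which $\partial_t-B_3\partial_\tau^3$ acts as the number $s$. It drives the response

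$$
(\tilde p,\tilde q)=\frac{(s+2-3\sigma,\;3s+\sigma)}{s(s+2)+\sigma^2}.
$$

This enters the $p$ equation through $2p(\tilde p-\tilde q)=p\chi$, where

$$
\chi(s,\sigma)=\frac{4(1-s-2\sigma)}{s(s+2)+\sigma^2}. \tag{3}
$$

The mean field has $(s,\sigma)=(0,1/\varepsilon)$. The second harmonic has $s=(8-2)iB_3$ and $\sigma=9/\varepsilon$. Hence the cubic term of $\partial_tA$ is $g|A|^2A$, with

$$
g=2\chi(0,1/\varepsilon)+\chi(6ib/\varepsilon,9/\varepsilon)
=\varepsilon\left[8(\varepsilon-2)+\frac{4(18-\varepsilon+6ib)}{36b^2-81-12ib\varepsilon}\right]. \tag{4}
$$

The instability is subcritical when $\operatorname{Re}g>0$. For $b=0$ this recovers $\Delta>521/342$.

For $b\neq0$, Eq. (4) corrects [14]. The coefficient $f_1+if_2$ printed there equals $-g/(2\Delta^2)$ with the mismatch $6B_3\Omega^3$ replaced by $10B_3\Omega^3$. The factor 6 agrees with the calculation of [13] for $B_4=0$.

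As $\varepsilon\to0$ at fixed $b\ne3/2$,

$$
\varepsilon^{-1}\operatorname{Re}g\to-16+\frac{72}{36b^2-81}.
$$

Thus there is a second subcritical region, which tends to $9/4<b^2<19/8$ as $\Delta\to-\infty$. We work just inside its upper edge. Fix $\rho>0$ and $m>0$, and assume

$$
\Big|\Delta-2+\frac1\varepsilon\Big|\le\varepsilon^4,\qquad
b^2=\frac{19}{8}-\Big(\frac5{24}+\frac{\rho}{128}\Big)\varepsilon,\qquad
I=1-m\varepsilon^4. \tag{5}
$$

The first condition includes the surface of [14]. Expanding (4) gives

$$
\frac{\operatorname{Re}g}{\varepsilon}=\frac{72}{36b^2-81}-16-\frac{80}{3}\varepsilon+O(\varepsilon^2)=\rho\varepsilon+O(\varepsilon^2),
\qquad
\frac{\operatorname{Im}g}{\varepsilon}=\frac{16b}{3}+O(\varepsilon). \tag{6}
$$

### 3.2. Separation of the critical modes

We seek $U=W(X,\theta)$, $2\pi$-periodic in $\theta$, where

$$
X=\varepsilon^2(\tau-Vt),\qquad \theta=k_0(\tau-Vt)+\omega t,
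$$

$$
k_0=1+\varepsilon^2\kappa,\qquad V=3B_3k_0^2,\qquad \omega=2B_3k_0^3+\varepsilon^3\mu. \tag{7}
$$

The unknown parameters $(\mu,\kappa)$ lie in a compact subset of $(0,\infty)\times\mathbb R$. Constants $c,C>0$ are independent of $\varepsilon$, and $\langle\xi\rangle=(1+\xi^2)^{1/2}$.

On the mode $e^{i(n\theta+\xi X)}$, Eq. (2) reads

$$
(s-M)W=N(W),\qquad K=nk_0+\varepsilon^2\xi,\qquad s=i(B_3K^3-VK+n\omega). \tag{8}
$$

For $W=\sum_n[W]_n(X)e^{in\theta}$, set

$$
\|W\|_{\mathcal X}=\sum_n\|[W]_n\|_{H^2},\qquad \|W\|_{\mathcal Y}=\sum_n\|[W]_n\|_{L^2}.
$$

Products are bounded from $\mathcal X\times\mathcal X$ to $\mathcal X$ and from $\mathcal X\times\mathcal Y$ to $\mathcal Y$.

Let $\Pi$ be the Fourier projection onto the band $|\xi|\le\varepsilon^{-7/5}$. On this band, for $n=1$, the eigenvalue $R-1$ of $M$ has right eigenvector $(1,r)$ and left eigenvector $e^*=(1,-r)/(1-r^2)$. Here

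$$
r=\frac{\sigma}{I+R}=2\varepsilon^3(\xi+\kappa)^2+O(\varepsilon^{17/5}\langle\xi\rangle^2),\qquad |r|\le C\varepsilon^{1/5}. \tag{9}
$$

We identify functions of $\xi$ with Fourier multipliers. For $A=\Pi A$, put $U_1[A]=(A,rA)e^{i\theta}+\text{c.c.}$ Let $\mathcal P$ be the spectral projection onto these critical modes, and define

$$
\mathcal R_\Lambda=(\Lambda+s-M)^{-1}(1-\mathcal P),\qquad \mathcal R=\mathcal R_0.
$$

Let $\mathcal R^{\rm loc}$ be the multiplier $\mathcal R$ frozen at $\xi=\kappa=\mu=0$, $I=1$, $\Delta=2-1/\varepsilon$. For $n=\pm1$ it equals $\operatorname{diag}(0,\frac12)$.

**Lemma 1.** *The following hold for small $\varepsilon$.*

*(a) If $\operatorname{Re}\Lambda\ge0$ and $|\operatorname{Im}\Lambda|\le\omega/2$, then $|\mathcal R_\Lambda|\le C\varepsilon^{-2/5}$ for all $n,\xi$.*

*(b) $\mathcal R^{\rm loc}=O(\varepsilon)$, uniformly in $n\ne\pm1$.*

*(c) Let $|n|\le5$ and $n\ne\pm1$. Then $\mathcal R=O(\varepsilon)$ for $|\xi|\le2\varepsilon^{-7/5}$. For all $\xi$,*

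$$
\mathcal R-\mathcal R^{\rm loc}=\varepsilon^3\mathcal R^{(1)}+O(\varepsilon^{18/5}\langle\xi\rangle^2),
$$

*where $\mathcal R^{(1)}$ is linear in $(\xi,\kappa)$ with bounded coefficients.*

*(d) For $n=\pm1$, $\mathcal R-\mathcal R^{\rm loc}=O(\varepsilon^{12/5}\langle\xi\rangle^2)$.*

*Proof.* (a) We have $e^{tM}=e^{-t}[\cosh Rt+(M+1)R^{-1}\sinh Rt]$. Hence

$$
|e^{tM}|\le Ce^{-t/10}\quad\text{for }\sigma\ge\tfrac12, \tag{10}
$$

and the resolvent is bounded there.

For $\sigma<\frac12$ the eigenprojections of $M$ are bounded, since $\sigma\ge-C\varepsilon^4$. Only the eigenvalue $R-1\le-\sigma^2/2$ can produce a small denominator. If $K$ is farther than $\varepsilon^{3/5}$ from both $\pm k_0$, then $\sigma\ge c\varepsilon^{1/5}$, which gives the bound. Otherwise $s=i(n\mp1)\omega+O(\varepsilon^{1/5})$. Then either $n=\pm1$ and the mode is removed by $1-\mathcal P$, or $|\Lambda+s|\ge\omega/3$.

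(b) Write $\Sigma=\varepsilon\sigma$ and $i\Gamma=\varepsilon s$. Up to $O(\varepsilon)$, the matrix $\varepsilon(s-M)$ is normal, with eigenvalues $i(\Gamma\pm\Sigma)$. At the frozen values these are $i(n^2-1)[bn\pm(n^2-1)]$. They stay away from zero for $n\neq\pm1$, because $b^2\to19/8$.

(c) By the same computation, $\mathcal R/\varepsilon$ is a smooth function of $\varepsilon^2\xi$, $\varepsilon^2\kappa$ and parameters of size $O(\varepsilon^4)$, uniformly for $|\varepsilon^2\xi|\le c$. Taylor's formula gives the claim there. For $|\varepsilon^2\xi|>c$, use (a) and $\varepsilon^{-2/5}+\varepsilon^3|\xi|\le C\varepsilon^{18/5}\xi^2$.

(d) On the band, $\mathcal R=(1-\mathcal P)/(s+1+R)$, and $r$, $s$, $R-1$ are all $O(\varepsilon^3\langle\xi\rangle^2)$. Off the band, use (a) and $\varepsilon^{-2/5}\le\varepsilon^{12/5}\xi^2$. ∎

### 3.3. An exact amplitude equation

A prime on a function of $X$ denotes $\partial_X$. We set $\nabla=\partial_X+i\kappa$.

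**Lemma 2.** *On any fixed ball of $H^2$, for small $\varepsilon$, there is a smooth map $\mathcal F$ into $L^2$ whose zeros satisfy $A=\Pi A$ and give exact solutions*

$$
W=\varepsilon U_1[A]+Z(A),\qquad \|Z\|_{\mathcal X}=O(\varepsilon^{13/5}),
$$

*of (8). The map commutes with translations and phase rotations, and is continuous in $(\mu,\kappa)$. With a remainder measured in the $C^1$ norm of maps from $H^2$ to $L^2$,*

$$
\mathcal F(A)=F(A)+\ell_1A+\varepsilon^2\Pi P(\Pi A)+O(\varepsilon^{11/5}). \tag{11}
$$

*The leading part is*

$$
F(A)=i\big[3bA''-\mu A+w(|A|^2)A\big]+\varepsilon f(|A|^2)A. \tag{12}
$$

*Here $w$ and $f$ are real quadratic polynomials with $w(0)=0$ and $f(0)=-m$. Up to $O(\varepsilon)$ in their coefficients,*

$$
w(y)=\tfrac{16b}{3}y,\qquad f(y)=-m+\rho y-18y^2.
$$

*The linear correction is supported on the band, where*

$$
\ell_1=-i\varepsilon^2b(\xi^3+3\kappa\xi^2)-j(\xi),\qquad
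0\le j\le C\varepsilon^3\langle\xi\rangle^4,\qquad
\varepsilon m+j\ge c(\varepsilon+\varepsilon^3\xi^4). \tag{13}
$$

*The nonlinear correction is*

$$
P(A)=12\nabla^2(|A|^2A)+8|A|^2\nabla^2A+4A^2\overline{\nabla^2A}-2ih|A|^2\nabla A+24bA(|A|^2)', \tag{14}
$$

*where $h$ is a constant with $\operatorname{Re}h=2000/3$.*

*Proof.* **Elimination.** Let $A=\Pi A$. The noncritical part of (8) is $Z=\mathcal RN(\varepsilon U_1+Z)$. On the ball $\|Z\|_{\mathcal X}\le\varepsilon$, this map has Lipschitz constant $O(\varepsilon^{3/5})$. By Lemma 1(c), $\mathcal RN_2(\varepsilon U_1)=O(\varepsilon^3)$. By Lemma 1(a), $\mathcal RN_3(\varepsilon U_1)=O(\varepsilon^{13/5})$. The contraction principle gives $Z(A)$ with the stated bound. It is continuous in $(\mu,\kappa)$, because $\mathcal R$ is strongly continuous in them.

The critical part of (8) is

$$
\mathcal F(A):=\ell A+\varepsilon^{-4}\Pi e^*[N(W)]_1=0,
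$$

$$
\ell=\varepsilon^{-3}(R-1-s)=-i(3b\xi^2+\mu)-\varepsilon m+\ell_1.
$$

This gives (13) with $j=\varepsilon^{-3}\sigma^2/(I+R)$. For general $A$, we evaluate $W$ at $\Pi A$ and set $\ell_1=j=0$ off the band. Since $\ell\neq0$ there, every zero of $\mathcal F$ satisfies $A=\Pi A$.

**Local terms.** Put $U^0=(Ae^{i\theta}+\text{c.c.},\,0)$ and solve

$$
Z^0=\mathcal R^{\rm loc}N^0,\qquad N^0=N(\varepsilon U^0+Z^0).
$$

As $\mathcal R^{\rm loc}$ is uniformly bounded, $Z^0=\sum_{k\ge2}\varepsilon^kZ_k$ with $\|Z_k\|_{\mathcal X}\le C^k$. Each $Z_k$ is a homogeneous polynomial of degree $k$ in $Ae^{i\theta}$ and its conjugate. Lemma 1(b) gives

$$
Z_2,\,Z_4=O(\varepsilon),\qquad Z_3=(0,\;3|A|^2Ae^{i\theta}+\text{c.c.})+O(\varepsilon).
$$

The first component of $[N^0]_1$ is therefore

$$
\varepsilon^3I^2g|A|^2A+\varepsilon^5(-18+O(\varepsilon))|A|^4A+O(\varepsilon^7).
$$

The number $-18$ comes from inserting $Z_3$ into $-2p^2q$. Together with (6), this yields (12).

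**Derivative terms.** By (9), $U_1-U^0$ is $O(\varepsilon^3)$ in $\mathcal Y$ and $O(\varepsilon^{1/5})$ in $\mathcal X$. Write

$$
Z-Z^0=\mathcal R[N(W)-N(\varepsilon U_1+Z^0)]+\mathcal R[N(\varepsilon U_1+Z^0)-N^0]+(\mathcal R-\mathcal R^{\rm loc})N^0.
$$

We estimate the three terms in $\mathcal Y$.

The first is $O(\varepsilon^{3/5})\|Z-Z^0\|_{\mathcal Y}$.

The second bracket equals $\varepsilon^2[N_2(U_1)-N_2(U^0)]+O(\varepsilon^6)$. Its quadratic part is $O(\varepsilon^5)$ and is supported where $\mathcal R=O(\varepsilon)$. So the second term is $O(\varepsilon^{28/5})$.

For the third, $N^0=\varepsilon^2N_2(U^0)+O_{\mathcal X}(\varepsilon^3)$, and the harmonics $|n|\ge6$ of $N^0$ are $O(\varepsilon^6)$. Lemma 1 now gives

$$
Z-Z^0=\varepsilon^5\mathcal R^{(1)}N_2(U^0)+O_{\mathcal Y}(\varepsilon^{27/5}).
$$

Since $N_2(U_1)$ and $N_2(U^0)$ have no first harmonic,

$$
[N(W)-N^0]_1=\varepsilon^6\big[DN_2(U^0)\mathcal R^{(1)}N_2(U^0)\big]_1+\varepsilon^3\big[DN_3(U^0)(U_1-U^0)\big]_1+O_{L^2}(\varepsilon^{31/5}). \tag{15}
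$$

We also have $[N(W)]_1=\varepsilon^3(0,6|A|^2A)+O_{H^2}(\varepsilon^{16/5})$. By (9), we may replace $r$ by $-2\varepsilon^3\nabla^2$ within the error in (15). There are then three contributions to $P$.

- The entry $-r$ of $e^*$ acts on $6|A|^2A$ and gives the first term of (14).
- The second term of (15) has first component $-2I\varepsilon^3(2|A|^2rA+A^2\overline{rA})$. It gives the next two terms of (14).
- The first term of (15) is the linear variation of (3), where $\chi=4\varepsilon(2\Sigma+i\Gamma)/(\Gamma^2-\Sigma^2)+O(\varepsilon^2)$.

For the last contribution, the mean field has $\Sigma=1$ and $\Gamma=-3b\varepsilon^2\xi$ to first order. This gives $24bA(|A|^2)'$. The second harmonic has $\Sigma=9+24k$ and $\Gamma=b(6+9k)$, with $k=\varepsilon^2(\xi+2\kappa)$. This gives $h\bar A(-i\partial_X+2\kappa)A^2=-2ih|A|^2\nabla A$. At $b^2=19/8$,

$$
\operatorname{Re}h=\frac{d}{dk}\,\frac{8\Sigma}{\Gamma^2-\Sigma^2}\Big|_{k=0}=16\Big(\frac83+39\Big)=\frac{2000}{3}.
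$$

Removing $\Pi$ from the local terms costs $O(\varepsilon^{14/5})$ in $L^2$. This proves (11) in the supremum norm.

All these estimates remain valid when $A$ and $\bar A$ are independent complex variables, and the maps are then analytic. Cauchy's estimate on a larger ball gives the $C^1$ bound. ∎

## 4. Subcritical instability and stable temporal localized structures

**Theorem.** *Let $\rho>0$ and $0<m<5\rho^2/432$, and put*

$$
y_*=\frac5{144}\Big(\rho+\sqrt{\rho^2-\tfrac{432}{5}m}\Big).
$$

*There is $\varepsilon_0>0$, locally uniform in $(\rho,m)$, such that for $0<\varepsilon<\varepsilon_0$ and parameters satisfying (5), Eq. (1) has a solution $E_*$ with the following properties.*

*(i) **Profile.** The difference $E_*-E_s$ lies in $H^1(\mathbb R)$. Uniformly in $(\tau,t)$, with $X$ and $\theta$ as in (7),*

$$
E_*=E_s\Big[1+2(1+i)\varepsilon\sqrt{y_*}\,\operatorname{sech}\Big(\frac{\sqrt{8y_*}}{3}X\Big)\cos\theta+o(\varepsilon)\Big].
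$$

*(ii) **Motion.** The solution is time-periodic in a moving frame. In the original units, its velocity and period are*

$$
V=3B_3\Omega^2\Big[1+\frac{100}{3\Delta^2}+o(\Delta^{-2})\Big],\qquad T=\frac{\pi}{B_3\Omega^3}\big[1+O(\Delta^{-2})\big]. \tag{16}
$$

*(iii) **Stability.** Every solution that starts sufficiently close to $E_*(\cdot,0)$ in $H^1(\mathbb R)$ converges exponentially in $H^1$ to a translate $E_*(\cdot-\tau_1,t-t_1)$.*

Taking $\varepsilon=1/(2-\Delta)$ covers every sufficiently negative detuning. Varying $(\rho,m)$ and the offset in (5) gives an open set of pump and dispersion parameters.

We write the proof for fixed $(\rho,m)$. It is unchanged if these depend on $\varepsilon$ and converge to an admissible pair, which gives the local uniformity.

### 4.1. Existence and velocity

We use the real inner product $\langle u,v\rangle=\operatorname{Re}\int\bar uv\,dX$. By (13), $|\ell_1|\le C\varepsilon^{1/5}\langle\xi\rangle^2$. Hence $\mathcal F$ converges in $C^1$ to

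$$
F_0(A)=i\big[3b_*A''-\mu A+\tfrac{16b_*}{3}|A|^2A\big],\qquad b_*=\sqrt{19/8}.
$$

This map vanishes at the soliton

$$
\phi_\mu=\sqrt y\,\operatorname{sech}(\sqrt{8y}\,X/3),\qquad \mu=8b_*y/3.
$$

Let $\mu_*$ and $\phi$ correspond to $y=y_*$, and put $\mathcal L_*=DF_0(\phi)$. We use two known facts about the one-dimensional cubic NLS soliton [22]:

- $\mathcal L_*:H^2\to L^2$ has kernel $\operatorname{span}\{i\phi,\phi'\}$ and range $\{\phi,i\phi'\}^\perp$.
- Zero is the only eigenvalue of the complexification of $\mathcal L_*$ that has a square-integrable eigenfunction.

Let $H^2_\perp=H^2\cap\{i\phi,\phi'\}^\perp$. For $\mu$ near $\mu_*$ and bounded $\kappa$, the implicit function theorem gives a unique $A\in H^2_\perp$ near $\phi_\mu$, and numbers $c_1,c_2$, such that

$$
\mathcal F(A)=c_1\phi+c_2i\phi'.
$$

They depend continuously on $(\mu,\kappa)$.

Apply the same argument to the differential operator $F$, on even functions with the norm $\|\langle X\rangle\,\cdot\,\|_{H^4}$. It gives an even $\Phi\in H^2_\perp$ with $F(\Phi)=c_0\phi$, and $\Phi\to\phi_\mu$ in that norm. Since $\mathcal F(\Phi)-F(\Phi)=O_{L^2}(\varepsilon^2)$, we obtain

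$$
\|A-\Phi\|_{H^2}+|c_1-c_0|=O(\varepsilon^2),\qquad
\|jA\|_{L^2}\le\|j\Phi\|_{L^2}+\|j(A-\Phi)\|_{L^2}=O(\varepsilon^{11/5}). \tag{17}
$$

The numbers $c_1,c_2$ vanish exactly when the power and momentum balances

$$
\mathcal G_1(A)=\langle A,\mathcal F(A)\rangle,\qquad \mathcal G_2(A)=\langle iA',\mathcal F(A)\rangle
$$

both vanish. The conservative terms of (12) and (13) drop out of these. Thus, in $C^1$,

$$
\begin{aligned}
\mathcal G_1&=\varepsilon G_1(A)+\varepsilon^2\langle\Pi A,P(\Pi A)\rangle+O(\varepsilon^{11/5}),\\
\mathcal G_2&=\varepsilon G_2(A)+\varepsilon^2G_3(\Pi A)-\langle iA',jA\rangle+O(\varepsilon^{11/5}),
\end{aligned} \tag{18}
$$

where

$$
G_1=\langle A,f(|A|^2)A\rangle,\qquad G_2=\langle iA',f(|A|^2)A\rangle,\qquad G_3=\langle iA',P(A)\rangle.
$$

The functional $G_2$ vanishes on even functions, so $G_2(A)=O(\varepsilon^2)$ by (17). From (14), the odd part of $\operatorname{Im}P(\phi_\mu)$ is

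$$
[(72+16-8)\kappa-2\operatorname{Re}h]\,\phi_\mu^2\phi_\mu'.
$$

Consequently, uniformly in $(\mu,\kappa)$,

$$
\frac{\mathcal G_1}{\varepsilon}\to\Big(-m+\frac23\rho y-\frac{48}5y^2\Big)\int\phi_\mu^2,\qquad
\frac{\mathcal G_2}{\varepsilon^2}\to80\Big(\kappa-\frac{50}{3}\Big)\int\phi_\mu^2\phi_\mu'^2. \tag{19}
$$

The first limit has a simple zero at $y_*$, with negative slope. The Poincaré–Miranda theorem, applied on small rectangles, gives a zero of $\mathcal F$ with

$$
\mu\to\mu_*,\qquad \kappa\to50/3,\qquad A\to\phi\ \text{ in }H^2.
$$

Because $A$ is band-limited and $Z(A)$ respects the symmetries, all derivatives of $W$ lie in $\mathcal X$. Lemma 2 and (7) now prove (i) and (ii). From here on, $A$ denotes this zero.

### 4.2. Reduction of the stability problem

In the moving frame, the linearization of (2) has period $T=2\pi/\omega$. An eigenvalue of its period map with modulus at least one gives a solution $e^{\Lambda t}Y$ with $Y$ periodic. We may take $\operatorname{Re}\Lambda\ge0$ and $|\operatorname{Im}\Lambda|\le\omega/2$. Then

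$$
(\Lambda+s-M)Y=\mathcal NY,\qquad \mathcal N=DN(W).
$$

We measure $Y$ by $(\sum_n\|[Y]_n\|_{L^2}^2)^{1/2}$. In this norm $\mathcal N=O(\varepsilon)$.

Write $Y=U_1[u]+Y_\perp$, where $u=\Pi u$ lies in the complexified amplitude space. By Lemma 1,

$$
Y_\perp=\mathcal S_\Lambda u:=(1-\mathcal R_\Lambda\mathcal N)^{-1}\mathcal R_\Lambda\mathcal NU_1[u].
$$

Since $\mathcal N=\varepsilon DN_2(U_1[A])+O(\varepsilon^2)$, parts (a) and (c) of that lemma give $\|\mathcal S_0\|=O(\varepsilon^{8/5})$. Moreover,

$$
\mathcal S_\Lambda-\mathcal S_0=-\Lambda(1-\mathcal R_\Lambda\mathcal N)^{-1}\mathcal R_\Lambda\mathcal S_0=O(|\Lambda|\varepsilon^{6/5}).
$$

By uniqueness, $\varepsilon\mathcal S_0=DZ(A)$. With $\Lambda=\varepsilon^3\lambda$ and $\mathcal L=D\mathcal F(A)$, the critical component therefore satisfies

$$
\mathcal Lu=\lambda(1+\mathcal B)u,\qquad \|\mathcal B\|_{L^2\to L^2}\le C\varepsilon^{11/5}. \tag{20}
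$$

The operator $\mathcal B$ depends on $\lambda$, but its bound does not. A Jordan chain at the multiplier $1$ reduces in the same way, after rescaling, to $\mathcal Lv=(1+\mathcal B)u$ with $0\ne u\in\ker\mathcal L$.

Below, $J$ denotes multiplication of the amplitude by $i$. This distinguishes it from the complex scalars of the eigenvalue problem. The inner product is extended to a Hermitian one, linear in its second argument.

### 4.3. Eigenvalues away from the origin

**Lemma 3.** *Suppose that (20) has solutions $u=\Pi u\neq0$ with $\operatorname{Re}\lambda\ge0$ along a sequence $\varepsilon\to0$. Then $\lambda\to0$.*

*Proof.* Write $\|\cdot\|_k$ for the $H^k$ norm and normalize $\|u\|_1=1$. By Lemma 2,

$$
\mathcal L=-JH+\varepsilon(\Theta_1-m)+\ell_1+\varepsilon^2\Pi\,DP(A)\,\Pi+O(\varepsilon^{11/5}),
$$

where $H=-3b\partial_X^2+\mu+\Theta_0$ is self-adjoint. The matrices $\Theta_0,\Theta_1$ are polynomials in $A,\bar A$ that vanish at $A=0$. Equation (20) and its pairing with $u$ give

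$$
|\lambda|\,\|u\|_0\le C\|u\|_2,\qquad |\lambda|\,\|u\|_0^2\le C. \tag{21}
$$

For the second bound we used $\|u\|_2\le C\varepsilon^{-7/5}$.

Put $\mathcal D=\varepsilon\|u\|_1^2+\varepsilon^3\|u\|_3^2$, so that $\varepsilon^2\|u\|_2^2\le\mathcal D$. Pair (20) with $Hu$ and take real parts. The terms are as follows.

- The term $JH$ contributes zero.
- By (13), $(-3b\partial_X^2+\mu)u$ paired with $(\ell_1-\varepsilon m)u$ contributes at most $-c\mathcal D$.
- The pairing of $\Theta_0u$ with $\ell_1u$ is $O(\varepsilon^2\|u\|_1\|u\|_2+\varepsilon^3\|u\|_1\|u\|_3)=o(\mathcal D)$.
- The principal part of $DP(A)u$ is $16\,\Xi u''$, where $\Xi z=2|A|^2z+A^2\bar z$ is symmetric and nonnegative. Paired with $-3bu''$, it contributes $-48b\varepsilon^2\langle u'',\Xi u''\rangle\le0$. The rest of this term is $O(\varepsilon^2\|u\|_1\|u\|_2)=o(\mathcal D)$.
- The remainder and $\lambda\mathcal Bu$ contribute $O(\varepsilon^{11/5}\|u\|_2^2)=o(\mathcal D)$.

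What is left has coefficients localized by $A$. After one integration by parts,

$$
\operatorname{Re}\lambda\,\langle Hu,u\rangle+c\mathcal D\le C\varepsilon\int(|A|+|A'|)(|u|^2+|u'|^2)\,dX. \tag{22}
$$

It follows that no subsequence of $u$ tends to zero in $H^1_{\rm loc}$. Along such a subsequence, $\langle Hu,u\rangle$ would be positive and the right side of (22) would be $o(\varepsilon)$, whereas $\mathcal D\ge\varepsilon$.

Suppose that $|\lambda|\to\infty$ along a subsequence. By (21), $\|u\|_0\to0$, so $\langle Hu,u\rangle>0$. Then (22) gives $\|u\|_3\le C/\varepsilon$, and so $\|\ell_1u\|_0\le C\varepsilon^{8/5}\|u\|_3\to0$. Equation (20) now implies

$$
\|(\lambda-3bJ\partial_X^2)u\|_0\to0.
$$

Let $\zeta=(|\lambda|/3b)^{1/2}$ and fix $d>0$. Where $\big||\xi|-\zeta\big|>d$, we have $|\lambda\pm3ib\xi^2|\ge3bd\langle\xi\rangle$. This part of $u$ tends to zero in $H^1$. The other part has Fourier support of measure at most $4d$, so its $W^{1,\infty}$ norm is at most $C\sqrt d$. As $d$ is arbitrary, $u\to0$ in $H^1_{\rm loc}$, a contradiction.

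Thus $\lambda$ is bounded, and (20) bounds $u$ in $H^2$. Every subsequence has a further subsequence along which $u$ converges, weakly in $H^2$ and strongly in $H^1_{\rm loc}$, to a nonzero eigenfunction of $\mathcal L_*$. Its eigenvalue must be zero. ∎

### 4.4. Eigenvalues near the origin

The symmetries give $\mathcal L(JA)=\mathcal LA'=0$. Since $\mathcal L\to\mathcal L_*$ in norm,

$$
\|v\|_{H^2}\le C\|\mathcal Lv\|_{L^2}\qquad(v\in H^2_\perp). \tag{23}
$$

The same bound holds for $DF(\Phi)$. In particular, $\ker\mathcal L=\operatorname{span}\{JA,A'\}$.

**Lemma 4.** *For small $\varepsilon$, Eq. (20) has no nonzero eigenvalue with $\operatorname{Re}\lambda\ge0$, and there is no Jordan chain at zero.*

*Proof.* Suppose otherwise along a sequence $\varepsilon\to0$. By Lemma 3, $\lambda\to0$. For $\lambda\ne0$, write $u=a_1JA+a_2A'+\lambda v$ with $v\in H^2_\perp$. Then

$$
\mathcal Lv=(1+\mathcal B)(a_1JA+a_2A'+\lambda v). \tag{24}
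$$

A Jordan chain gives (24) with $\lambda=0$. By (23), we may normalize $|a_1|+|a_2|=1$. Since $\mathcal L_*\partial_\mu\phi=J\phi$ and $\mathcal L_*(JX\phi)=-6b_*\phi'$, we obtain

$$
v=a_1\partial_\mu\phi-\frac{a_2}{6b}JX\phi+o(1)\quad\text{in }H^2. \tag{25}
$$

Both $A$ and $JA'$ are orthogonal to $\ker\mathcal L$. Pair (24) with them and use $\mathcal F(A)=0$:

$$
D\mathcal G_1(A)v=\lambda\langle A,v\rangle+O(\varepsilon^{11/5}),\qquad
D\mathcal G_2(A)v=\lambda\langle JA',v\rangle+O(\varepsilon^{11/5}). \tag{26}
$$

**Power balance.** By (18), (19) and (25), the first identity becomes

$$
a_1(\alpha_1\lambda+\beta_1\varepsilon)=o(\varepsilon+|\lambda|).
$$

Here $\alpha_1=\frac12\partial_\mu\int\phi_\mu^2>0$, and $\beta_1>0$ is minus the $\mu$-derivative of the first limit in (19). Both are evaluated at $\mu_*$. Since $\operatorname{Re}\lambda\ge0$, it follows that $a_1\to0$.

**Momentum balance.** We need the odd part of $v$ more precisely. Put $\eta=\varepsilon^2+|\lambda|$. By (11), (17) and (24),

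$$
(DF(\Phi)+\ell_1)v=a_1J\Phi+a_2\Phi'+O_{L^2}(\eta).
$$

Thus $\ell v$ is the sum of a function bounded in $H^2$ and a term $O_{L^2}(\eta)$. As $|\ell_1/\ell|\le C\min(1,\varepsilon^2\langle\xi\rangle^2)$, we get $\ell_1v=O_{L^2}(\eta)$. The operator $DF(\Phi)$ preserves parity, so

$$
DF(\Phi)v_{\rm odd}=a_2\Phi'+O_{L^2}(\eta).
$$

Translation and Galilean covariance of $F$ give

$$
DF(\Phi)\Phi'=c_0\phi',\qquad DF(\Phi)(JX\Phi)=-6b\Phi'+c_0JX\phi.
$$

Here $c_0=O(\varepsilon^2)$, by (17) and $c_1=0$. The bound (23) for $DF(\Phi)$ therefore yields, for some bounded scalar $a_3$,

$$
v_{\rm odd}=-\frac{a_2}{6b}JX\Phi+a_3\Phi'+O_{H^2}(\eta). \tag{27}
$$

The derivative $DG_2(\Phi)$ vanishes on even functions and on $\Phi'$. Multiplying the amplitude by $e^{i\alpha X}$ shifts $\kappa$ to $\kappa+\alpha$ in (14). Differentiating in $\alpha$ gives

$$
DG_2(\Phi)(JX\Phi)=-G_1(\Phi),\qquad
DG_3(\phi)(JX\phi)=80\int\phi^2\phi'^2-\langle\phi,P(\phi)\rangle.
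$$

The derivative of $\langle iA',jA\rangle$ in the direction $v$ is $O(\|jA\|_{L^2})=O(\varepsilon^{11/5})$. Inserting (25) and (27) into the derivative of (18), we find

$$
D\mathcal G_2(A)v=-\frac{a_2}{6b}\Big[80\varepsilon^2\int\phi^2\phi'^2-\varepsilon G_1(\Phi)-\varepsilon^2\langle\phi,P(\phi)\rangle\Big]+o(\eta).
$$

The last two terms in the bracket sum to $-\mathcal G_1(A)+o(\varepsilon^2)$, and $\mathcal G_1(A)=0$. Also $\langle JA',v\rangle=\frac{a_2}{12b}\int\phi^2+o(1)$. The second identity in (26) becomes

$$
a_2\Big(\lambda\int\phi^2+160\,\varepsilon^2\int\phi^2\phi'^2\Big)=o(\varepsilon^2+|\lambda|).
$$

Hence $a_2\to0$ as well, contradicting the normalization. ∎

### 4.5. Nonlinear stability

Fix a small $\varepsilon$. In the moving frame, the linear part $L_0=V\partial_\tau+B_3\partial_\tau^3+M$ generates a strongly continuous group on $H^1$, and $N$ is polynomial. So the time-$T$ map $\mathcal T$ is smooth near our solution. Shifts of $X$ and $\theta$ give a smooth two-dimensional manifold of fixed points.

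We first control the essential spectrum of $D\mathcal T$. Let $\Pi_h$ project onto the frequencies with $\sigma\ge\frac12$. Multiplication by $\mathcal N$ has norm $O(\varepsilon)$ on $H^1$, since $W$ and its first derivatives are uniformly $O(\varepsilon)$. By (10) and Gronwall's inequality, the evolution generated by $L_0+\Pi_h\mathcal N\Pi_h$ decays exponentially on the range of $\Pi_h$. On the complement it decays because $I<1$.

The projection $1-\Pi_h$ has bounded Fourier support, and $\mathcal N$ decays at infinity. Hence $\mathcal N-\Pi_h\mathcal N\Pi_h$ is compact on $H^1$. By Duhamel's formula, $D\mathcal T$ is a compact perturbation of an operator with spectral radius less than one.

The spectrum of $D\mathcal T$ on or outside the unit circle therefore consists of isolated eigenvalues of finite multiplicity. By Sections 4.2–4.4, the only one is $1$. It has algebraic multiplicity two, and its eigenspace is tangent to the manifold of fixed points.

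Use local coordinates $(a,z)$, with $a$ on this manifold and $z$ in the complementary spectral subspace. Choose a norm in which $D\mathcal T$ contracts that subspace. All points with $z=0$ are fixed and $\mathcal T$ is $C^1$, so near our solution the image $(a_+,z_+)$ satisfies

$$
\|z_+\|\le\vartheta\|z\|,\qquad |a_+-a|\le C_\varepsilon\|z\|,\qquad \vartheta<1.
$$

Under iteration, $z$ tends to zero and $a$ converges, both geometrically. Lipschitz dependence on the data over one period extends this to all times. Since $\omega\ne0$, shifts of $(X,\theta)$ are equivalent to shifts of $(\tau,t)$. This proves (iii) and completes the proof of the theorem. ∎

## 5. Conclusion

With third- and fourth-order dispersion, the detunings at which a uniformly pumped Kerr cavity supports stable TLS are unbounded below. The threshold near $\Delta=1.5$ found in [14] bounds only one subcritical region. A second one lies at large negative detuning, and stable TLS occur along its edge $B_3^2\approx\frac{19}{16}|B_2|B_4$, where the homogeneous response is monostable.

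These TLS are exact solutions of the full equation and attract all nearby fields, up to translations. Their envelope travels at about three times the speed of their crests. The velocity (16) results from a balance between the frequency dependence of the second-harmonic gain and a nonlinear spectral filter, both contained in (14). Its leading correction does not depend on the pump power within the window (5).

The theorem is asymptotic. We have not estimated $\varepsilon_0$, and the window of intensities that it covers has width of order $\Delta^{-4}$. Intermediate detunings, finite cavities and bound states of several pulses are not treated here.
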